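\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vep}{\varepsilon}

\begin{document}

\title[Transition layers in MCRD systems by shooting]{Radial transition layers in mass-conserving reaction-diffusion systems: an elementary proof by shooting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mass-conserving reaction-diffusion (MCRD) systems with bistable kinetics describe the separation of a conserved substance into a dense and a dilute phase. He, Liu and Ye proved that on a ball of any dimension such systems have steady states of prescribed mass with one spherical transition layer. Their proof uses matched asymptotic expansions, the spectral theory of a nonlocal operator and a Lyapunov--Schmidt reduction. We give a short proof of their theorem, including the $O(\vep)$ localization of the layer and the uniformity in the larger diffusion coefficient. We shoot with a modified radial equation all of whose trajectories are monotone, and conclude from one energy identity and Brouwer's theorem in a three-dimensional box. The nonlinearity need only be $C^1$, and their transversality hypothesis is not used.
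\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

\subsection{The mass-conserving system and its steady states}

A protein that switches between a slowly and a rapidly diffusing form can accumulate in one part of a cell while its total amount stays fixed. MCRD systems were introduced to describe this kind of polarization; see Ishihara {\it et al.}~\cite{IOM} and, for bistable kinetics, Mori {\it et al.}~\cite{MJE08,MJE11}. We consider the version proposed by He, Liu and Ye~\cite{HLY},
\[
\vep u_t=\vep^2\Delta u+f(u,v),\qquad \vep v_t=\vep D\Delta v-f(u,v),
\]
in a bounded domain $\Omega\subset\mathbb R^N$ with no-flux boundary conditions. Its steady states of average mass $M$ are the solutions of
\begin{equation}\label{eq:system}
\begin{cases}
\vep^2\Delta u+f(u,v)=0,\quad \vep D\Delta v-f(u,v)=0&\text{in }\Omega,\\
\partial_\nu u=\partial_\nu v=0&\text{on }\partial\Omega,\\
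\langle u+v\rangle=M,
\end{cases}
\end{equation}
where $\langle\,\cdot\,\rangle$ denotes the average over $\Omega$.

Put $\delta:=\vep/D$. Adding the two equations shows that $\delta u+v$ is harmonic with zero normal derivative, hence equal to a constant $s$. Thus, as in \cite{HLY}, the substitution $v=s-\delta u$ turns \eqref{eq:system} into an equivalent problem for a function $u$ and a number $s$:
\begin{equation}\label{eq:scalar}
\begin{cases}
\vep^2\Delta u+f(u,s-\delta u)=0\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega,\\
s=\mathcal S^\vep[u]:=M-(1-\delta)\langle u\rangle .
\end{cases}
\end{equation}

The following hypotheses are those of \cite{HLY}, except that $f$ is assumed there to be $C^\infty$. We list (A2) only for comparison.
\begin{enumerate}
\item[(A1)] (\textbf{Bistability}). $f\in C^1(\mathbb R^2)$, and for $v$ in an interval $(\underline v,\overline v)$ the function $f(\cdot,v)$ has exactly three zeros $h^-(v)<h^0(v)<h^+(v)$, with $f_u(h^\pm(v),v)<0<f_u(h^0(v),v)$.
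\item[(A2)] (\textbf{Transversality}). $f_u<f_v$ at the points $(h^\pm(v),v)$.
\item[(A3)] (\textbf{Balance}). The function $J(v):=\int_{h^-(v)}^{h^+(v)}f(y,v)\,dy$ has a zero $v^*\in(\underline v,\overline v)$ with $J'(v^*)\ne0$.
\end{enumerate}

For $N=1$, steady states with one layer were obtained by Kuwamura, Teramoto and Ikeda~\cite{KTI} and by Ikeda and Kuwamura~\cite{IK}. They prescribe the value of $u$ at an unknown point, solve a singular perturbation problem on each side, and then impose $C^1$ matching and the mass constraint. The same scheme is applied to the shadow system, without (A2), in \cite[Section~2]{IKT}. On balls, Niethammer~\cite{Ni} used matched asymptotics for the related constrained problem in the gradient theory of phase transitions, and Watanabe~\cite{Wa} has recently treated a bulk--surface model by Lyapunov--Schmidt reduction. The theorem for \eqref{eq:system} on a ball of arbitrary dimension is due to He, Liu and Ye~\cite{HLY}. They construct approximate solutions of high order, study the spectrum of the nonlocal linearization and of its adjoint, and correct the approximation by a contraction argument. Our purpose is to prove their theorem without any of these steps.

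\subsection{Statement of the main result}

From now on $\Omega$ is the unit ball of $\mathbb R^N$, $N\ge1$, and radial functions are regarded as functions of $r=|x|$. Write $h^\pm_*:=h^\pm(v^*)$. For
\[
M\in I_{v^*}:=(v^*+h_*^-,\,v^*+h_*^+)
\]
define $R_*\in(0,1)$ by
\begin{equation}\label{eq:Rstar}
M=v^*+h_*^-+(h_*^+-h_*^-)R_*^N .
\end{equation}
We regard $f$ and $N$ as fixed. The following statement contains \cite[Theorem~1.1]{HLY}.

\begin{theorem}\label{thm:main}
Assume {\upshape(A1)} and {\upshape(A3)}, and fix $M\in I_{v^*}$ and $D_0>0$. There are $\bar\vep,C>0$, depending only on $M$ and $D_0$, such that for all $\vep\in(0,\bar\vep]$ and $D\ge D_0$ problem \eqref{eq:system} has a radial classical solution $(u^{\vep,D},v^{\vep,D})$ with the following properties.
\begin{enumerate}
\item[\upshape(i)] $\|u^{\vep,D}\|_{L^\infty(\Omega)}+\|v^{\vep,D}\|_{L^\infty(\Omega)}\le C$.
\item[\upshape(ii)] For every $\eta>0$, with $K=K(\eta):=2C/\eta$,
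\[
\begin{cases}
|u^{\vep,D}(r)-h^+_*|<\eta&\text{for }0\le r\le R_*-\vep K,\\
|u^{\vep,D}(r)-h^-_*|<\eta&\text{for }R_*+\vep K\le r\le1.
\end{cases}
\]
\item[\upshape(iii)] $v^{\vep,D}=\mathcal S^\vep[u^{\vep,D}]-\frac{\vep}{D}u^{\vep,D}$ and $\|v^{\vep,D}-v^*\|_{L^\infty(\Omega)}\le C\vep$.
\end{enumerate}
\end{theorem}

\begin{remark}
(a) Both signs of $J'(v^*)$ are allowed, and in (ii) there is no need to decrease $\bar\vep$ when $\eta$ is small.

(b) As in \cite{HLY}, the data $M$ and $D_0$ are fixed before $\eta$, and the notation $K(\eta)$ suppresses them. In general no $K$ independent of these data exists; see Remark~\ref{rem:K}.

(c) Besides the existence theorem, \cite{HLY} provides expansions of arbitrary order, spectral information and smooth dependence on the parameters. Our method does not give these further results.
\end{remark}

Let $U_R$ be the step function equal to $h_*^+$ for $r<R$ and to $h_*^-$ for $r\ge R$. We deduce Theorem~\ref{thm:main} from a result for the scalar problem.

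\begin{theorem}\label{thm:scalar}
Under the hypotheses of Theorem~\ref{thm:main} there are $\bar\vep,C>0$, depending only on $M$ and $D_0$, such that for all $\vep\in(0,\bar\vep]$ and $D\ge D_0$ problem \eqref{eq:scalar} has a solution $(u,s)$, with $u\in C^2(\overline\Omega)$ radial and nonincreasing in $r$, satisfying
\begin{equation}\label{eq:bounds}
|s-v^*|\le C\vep,\qquad h_*^--C\vep\le u\le h_*^++C\vep,\qquad \|u-U_{R_*}\|_{L^1(\Omega)}\le C\vep .
\end{equation}
\end{theorem}

The proof rests on one device. We write the radial equation as a first-order system for $u$ and $w=-\vep u'$, and then replace $\vep u'=-w$ by $\vep u'=-\max\{w,0\}$. A trajectory that would turn around and oscillate now stops instead, so $u$ is always monotone. Nevertheless, $w(1)=0$ still yields a solution of the original equation. For monotone functions integral bounds imply pointwise bounds, and the integral bounds we need come from integrating the equation once. Three numbers are then chosen together: $u(0)$ places the layer at a radius $R$, the constant $s$ gives the Neumann condition, and $R$ gives the mass.

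The other ingredients are classical. Shooting from the centre with a monotone energy is the method of Berestycki, Lions and Peletier~\cite{BLP}. For radial Neumann problems, see \cite{BCN} for shooting and \cite{BNW} for the use of monotone functions. Prescribing $u$ at one point and solving for a parameter is familiar from travelling fronts~\cite{BNS}, and our unknowns $s$ and $R$ correspond to those in \cite{KTI}. The last step is a variant of the Poincar\'e--Miranda theorem~\cite{Mi}, in the form of the Hartman--Stampacchia lemma~\cite{HS}; we derive it directly from Brouwer's theorem. No result of the cited papers is used in the proof.

Section~2 defines the trajectories, Section~3 proves the one estimate we need, and Section~4 proves the theorems.

\section{Construction of the shooting trajectories}

\subsection{Preliminaries}

By (A1) and the implicit function theorem, for $(s,\delta)$ near $(v^*,0)$ the function $y\mapsto f(y,s-\delta y)$ has zeros $p^\pm=p^\pm(s,\delta)$ which are $C^1$ in $(s,\delta)$ and satisfy $p^\pm(s,0)=h^\pm(s)$. Suppressing $s$ and $\delta$ from the notation, set
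\[
g(y):=\begin{cases}f(y,s-\delta y)&\text{if }p^-\le y\le p^+,\\ 0&\text{otherwise,}\end{cases}
\qquad W(y):=\int_y^{p^+}g(t)\,dt .
\]
Both functions are bounded and Lipschitz on $\mathbb R$, uniformly in $(s,\delta)$, and depend continuously on $(s,\delta)$ in the uniform norm.

Put $b:=h_*^++1$, and fix levels $h_*^-<\theta^-<\theta^+<h_*^+$ such that $f_u(\cdot,v^*)<0$ on $[h_*^-,\theta^-]\cup[\theta^+,h_*^+]$. When $(s,\delta)=(v^*,0)$, the function $W$ vanishes at $h_*^\pm$ by (A3). It is positive between these points, since it increases strictly up to $h^0(v^*)$ and then decreases strictly. By continuity there are therefore $\kappa,\sigma>0$ such that, for $|s-v^*|\le\sigma$ and $0\le\delta\le\sigma$, we have $p^-<\theta^-<\theta^+<p^+<b$ and
\begin{equation}\label{eq:zones}
\begin{aligned}
g(y)&\ge\kappa(p^+-y)&&\text{on }[\theta^+,p^+],\\
W(y)&\ge\kappa&&\text{on }[\theta^-,\theta^+],\\
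-g(y)&\ge\kappa(y-p^-)&&\text{on }[p^-,\theta^-].
\end{aligned}
\end{equation}
Decreasing $\kappa$ and $\sigma$, we also have, by (A3),
\begin{equation}\label{eq:J}
J'(v^*)(s-v^*)J(s)\ge\kappa(s-v^*)^2 .
\end{equation}

In what follows $|s-v^*|\le\sigma$, $D\ge D_0$, and $\vep$ is small; in particular $\delta\le\vep/D_0\le\sigma$. \emph{The constants $C$, the constants implicit in $O(\cdot)$, and the smallness required of $\vep$ depend only on $M$ and $D_0$.} Since $p^\pm$ and $W(p^-)$ are $C^1$ functions of $(s,\delta)$, and $W(p^-)=J(s)$ when $\delta=0$,
\begin{equation}\label{eq:pert}
|p^\pm-h_*^\pm|\le C(|s-v^*|+\vep),\qquad |W(p^-)-J(s)|\le C\vep .
\end{equation}

\subsection{The modified initial value problem}

Write $w_+:=\max\{w,0\}$. For $a\in\mathbb R$ we consider, on $0\le r\le1$,
\begin{equation}\label{eq:ivp}
\vep u'=-w_+,\qquad \vep\,(r^{N-1}w)'=r^{N-1}g(u),\qquad u(0)=a,\quad w(0)=0 .
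\end{equation}

\begin{lemma}\label{lem:ivp}
Problem \eqref{eq:ivp} has a unique solution $(u,w)\in C^1([0,1])^2$, which depends continuously on $(a,s)$ in the uniform norm. Moreover:
\begin{enumerate}
\item[\upshape(i)] $u$ is nonincreasing, and $u\equiv a$ if $a\ge p^+$;
\item[\upshape(ii)] if $w(1)=0$, then $u\in C^2(\overline\Omega)$, $\vep^2\Delta u+g(u)=0$ in $\Omega$, and $\partial_\nu u=0$ on $\partial\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
In integral form \eqref{eq:ivp} reads
\[
u(r)=a-\frac1\vep\int_0^r w_+(t)\,dt,\qquad w(r)=\frac1\vep\int_0^r\Big(\frac tr\Big)^{N-1}g(u(t))\,dt .
\]
If $L\ge1$ is a Lipschitz constant of $g$, the right-hand sides define a contraction of ratio $\frac12$ on $C([0,1])^2$ for the norm $\max_r e^{-2Lr/\vep}(|u(r)|+|w(r)|)$. This contraction is continuous in $(a,s)$, which gives existence, uniqueness and continuous dependence. The function $w(r)/r=\vep^{-1}\int_0^1t^{N-1}g(u(rt))\,dt$ is continuous up to $r=0$, and hence so is
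\begin{equation}\label{eq:wprime}
w'=\frac{g(u)}{\vep}-\frac{N-1}{r}\,w .
\end{equation}
Part (i) is immediate, as $g(a)=0$ for $a\ge p^+$.

For (ii), suppose that $w$ is negative somewhere. Since $w(0)=w(1)=0$, there is an open interval on which $w<0$ and at whose ends $w=0$. On it $u$ is constant, so $(r^{N-1}w)'=cr^{N-1}$ with a constant $c$. Rolle's theorem gives $c=0$, so $w$ vanishes on the interval, a contradiction. Thus $\vep u'=-w$ on $[0,1]$. Consequently $u\in C^2([0,1])$, $u'(0)=u'(1)=0$, and \eqref{eq:wprime} is the radial form of $\vep^2\Delta u+g(u)=0$.
\end{proof}

\section{Energy analysis of the shooting trajectories}

Let $\rho:=\frac12\min\{R_*,1-R_*\}$. For a trajectory with an interior layer, the next result says that $w(1)$ has the sign of $J(s)$ unless $s$ is close to $v^*$, and that $u$ is close to a step function when $w(1)=0$.

\begin{proposition}\label{prop:energy}
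Let $\vep$ be small, and let $(u,w)$ be a solution of \eqref{eq:ivp} with $u(R)=\theta^+$ for some $R\in[\rho,1-\rho]$.
\begin{enumerate}
\item[\upshape(i)] If $w(1)J(s)\le0$, then $|s-v^*|\le C\vep$.
\item[\upshape(ii)] If $w(1)=0$, then $p^-\le u\le p^+$ and $\|u-U_R\|_{L^1(\Omega)}\le C\vep$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i) it suffices to prove the implications
\begin{equation}\label{eq:signs}
w(1)\le0\ \Longrightarrow\ W(p^-)\le C\vep,\qquad
w(1)\ge0\ \Longrightarrow\ W(p^-)\ge-C\vep .
\end{equation}
Indeed, if $w(1)J(s)\le0$, the first applies when $J(s)>0$ and the second when $J(s)<0$. Then $|J(s)|\le C\vep$ by \eqref{eq:pert}, and $|s-v^*|\le C\vep$ by \eqref{eq:J}.

By Lemma~\ref{lem:ivp}(i) we have $\theta^+\le a<p^+$. By \eqref{eq:zones}, \eqref{eq:ivp} and \eqref{eq:wprime}, the energy $H:=W(u)-\frac12w_+^2$ satisfies
\begin{equation}\label{eq:H}
H(0)=W(a)\ge0,\qquad H'=\frac{N-1}{r}\,w_+^2\ge0 .
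\end{equation}
In particular,
\begin{equation}\label{eq:wbound}
0\le w_+^2\le 2W(u)\le C\quad\text{on }[0,1].
\end{equation}

Suppose first that $u(1)<p^-$. On the interval where $u<p^-$ the function $r^{N-1}w$ is constant, and this constant is positive because $u$ is not constant there. So $w(1)>0$, while $W(p^-)=W(u(1))\ge0$. Hence \eqref{eq:signs} holds and (ii) is vacuous. We may therefore assume that $p^-\le u\le p^+$, and we follow $u$ through the three ranges in \eqref{eq:zones}.

\smallskip
\emph{Step 1: the inner region.} By \eqref{eq:zones}, \eqref{eq:ivp} and \eqref{eq:wbound},
\begin{equation}\label{eq:inner}
\kappa\int_0^R(p^+-u)\,r^{N-1}dr\le\int_0^Rg(u)\,r^{N-1}dr=\vep R^{N-1}w(R)\le C\vep .
\end{equation}
Restricting the first integral to $[R/2,R]$ and using monotonicity, we get $p^+-u(R/2)\le C\vep$. Thus $H(R/2)\le W(u(R/2))\le C\vep$. On $[R/2,1]$ we have $H'\le Cw_+=-C\vep u'$, and $u$ decreases by at most $p^+-p^-$. Since $H$ is nondecreasing, it follows that
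\begin{equation}\label{eq:Hsmall}
H\le C\vep\quad\text{on }[0,1].
\end{equation}

\emph{Step 2: the layer.} Wherever $\theta^-\le u\le\theta^+$, \eqref{eq:zones} and \eqref{eq:Hsmall} give
\[
(\vep u')^2=2W(u)-2H\ge2\kappa-C\vep\ge\kappa .
\]
Hence $u$ reaches $\theta^-$ at a radius $R_1$ with $R<R_1\le R+C\vep\le1-\rho/2$.

\smallskip
\emph{Step 3: the outer region.} On $[R_1,1]$ the values of $u$ lie in $[p^-,\theta^-]$, where $W$ is increasing. If $w(1)\le0$, then
\[
W(p^-)\le W(u(1))=H(1)\le C\vep .
\]
If $w(1)\ge0$, then, as in Step 1,
\begin{equation}\label{eq:outer}
\kappa\int_{R_1}^1(u-p^-)\,r^{N-1}dr\le\vep\big[R_1^{N-1}w(R_1)-w(1)\big]\le C\vep .
\end{equation}
By monotonicity $u(1)-p^-\le C\vep$, so $W(p^-)\ge W(u(1))-C\vep\ge-C\vep$ by \eqref{eq:wbound}. This proves \eqref{eq:signs}, and with it (i).

Finally, if $w(1)=0$, then $|p^\pm-h_*^\pm|\le C\vep$ by (i) and \eqref{eq:pert}. The $L^1$ bound in (ii) now follows from \eqref{eq:inner}, \eqref{eq:outer} and $R_1-R\le C\vep$.
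\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
Fix a small $\vep$ and $D\ge D_0$. On the box
\[
Q:=[\theta^+,b]\times[v^*-\sigma,v^*+\sigma]\times[\rho,1-\rho]
\]
define the continuous map
\[
F(a,s,R):=\Big(u(R)-\theta^+,\ \ J'(v^*)\,w(1),\ \ s+(1-\delta)\langle u\rangle-M\Big),
\]
where $(u,w)$ solves \eqref{eq:ivp}. Let $\Pi:\mathbb R^3\to Q$ be the nearest-point projection. By Brouwer's theorem, the continuous self-map $X\mapsto\Pi(X-F(X))$ of $Q$ has a fixed point $X=(a,s,R)$. Since $\Pi$ acts on each coordinate separately, at this point we have, for $i=1,2,3$,
\begin{equation}\label{eq:faces}
\begin{aligned}
F_i>0\ &\Longrightarrow\ X_i\text{ is the left endpoint of its interval},\\
F_i<0\ &\Longrightarrow\ X_i\text{ is the right endpoint of its interval}.
\end{aligned}
\end{equation}
We show in turn that $F_1$, $F_2$ and $F_3$ vanish.

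\smallskip
\emph{The position of the layer.} By Lemma~\ref{lem:ivp}(i), $F_1\le0$ if $a=\theta^+$, and $F_1=b-\theta^+>0$ if $a=b$. So \eqref{eq:faces} forces $F_1=0$, and Proposition~\ref{prop:energy} applies.

\smallskip
\emph{The boundary condition.} If $F_2\ne0$, then \eqref{eq:faces} gives $|s-v^*|=\sigma$ and $J'(v^*)(s-v^*)w(1)<0$. By \eqref{eq:J} this means $w(1)J(s)<0$. Proposition~\ref{prop:energy}(i) then yields $\sigma\le C\vep$, which is false for small $\vep$. Hence $w(1)=0$, and both conclusions of the proposition hold.

\smallskip
\emph{The mass.} These conclusions and \eqref{eq:Rstar} give
\[
F_3=v^*+\langle U_R\rangle-M+O(\vep)=(h_*^+-h_*^-)(R^N-R_*^N)+O(\vep).
\]
Since $\rho<R_*<1-\rho$, for small $\vep$ this is negative if $R=\rho$ and positive if $R=1-\rho$. So \eqref{eq:faces} forces $F_3=0$, and the same formula shows that $|R^N-R_*^N|\le C\vep$.

\smallskip
As $p^-\le u\le p^+$, we have $g(u)=f(u,s-\delta u)$. By Lemma~\ref{lem:ivp}(ii) and $F_3=0$, the pair $(u,s)$ solves \eqref{eq:scalar}. The bounds \eqref{eq:bounds} follow from Proposition~\ref{prop:energy}, \eqref{eq:pert} and $\|U_R-U_{R_*}\|_{L^1(\Omega)}\le C|R^N-R_*^N|$.
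\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $(u,s)$ from Theorem~\ref{thm:scalar}. Then $(u^{\vep,D},v^{\vep,D}):=(u,s-\delta u)$ solves \eqref{eq:system}, and (i) and (iii) follow from \eqref{eq:scalar} and \eqref{eq:bounds}.

For $r\ne R_*$, the shell between the radii $r$ and $R_*$ has volume $|\Omega|\,|r^N-R_*^N|\ge|\Omega|R_*^{N-1}|r-R_*|$. By monotonicity, on this shell $U_{R_*}-u\ge h_*^+-u(r)$ if $r<R_*$, and $u-U_{R_*}\ge u(r)-h_*^-$ if $r>R_*$. Integrating over the shell bounds $h_*^+-u(r)$, respectively $u(r)-h_*^-$, from above by $C\vep/|r-R_*|$. Both quantities are at least $-C\vep$ by \eqref{eq:bounds}. Therefore
\[
|u(r)-U_{R_*}(r)|\le\frac{C\vep}{|r-R_*|},
\]
which gives (ii).
\end{proof}

The solutions with the dilute phase at the centre \cite[Theorem~4.3]{HLY} are obtained by a change of sign.

\begin{theorem}
Theorem~\ref{thm:main} remains true if in {\upshape(ii)} the values $h_*^+$ and $h_*^-$ are interchanged and $R_*$ is replaced by $(1-R_*^N)^{1/N}$.
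\end{theorem}

\begin{proof}
The function $\tilde f(u,v):=-f(-u,-v)$ satisfies (A1) and (A3), with $\tilde h^\pm(v)=-h^\mp(-v)$ and $\tilde J(v)=-J(-v)$. Apply Theorem~\ref{thm:main} to $\tilde f$ with mass $-M$, and change the sign of the solution.
\end{proof}

Our last remark concerns the meaning of $K(\eta)$ and is not used in the proofs.

\begin{remark}\label{rem:K}
In \cite{HLY} the layer profile is shifted from $R_*$ by $\vep$ times a number depending on $M$ and $D$, so one expects $K$ to depend on $M$ and $D_0$. To see that it must, take $f=u-u^3+v$. Then (A1)--(A3) hold with $v^*=0$, $h_*^\pm=\pm1$ and $R_*^N=(1+M)/2$. Fix $M\in(-1,0)$ and $D=D_0$. Consider any bounded family of radial solutions of \eqref{eq:system} such that $v\to0$ as $\vep\to0$ and the inequalities in (ii) hold, for small $\vep$, with $\eta=\frac14$ and some $K$. Then $s\to0$, $p^-\le u\le p^+$ by the maximum principle, and
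\[
p^\pm=\pm1+\tfrac12(s\mp\delta)+o(|s|+\delta),\qquad W(p^-)=(2+o(1))\,s .
\]
Let $z:=u-p^+$ for $r\le R_*-\vep K$ and $z:=u-p^-$ for $r\ge R_*+\vep K$. Then $|z|\le\frac12$ and $\vep^2\Delta z=qz$ with $q\ge\frac12$. Comparison with multiples of $\cosh(\gamma r/\vep)$ and $\cosh(\gamma(1-r)/\vep)$, where $\gamma=(2N)^{-1/2}$, gives $|z|\le e^{\gamma(K-|r-R_*|/\vep)}$. Inserting this into the mass constraint, we find
\[
\limsup_{\vep\to0}\Big|\frac s\vep-\frac M{D_0}\Big|\le c\,(K+1),
\]
with $c$ depending only on $N$. On the other hand, $u$ drops by more than $1$ across $|r-R_*|\le\vep K$. Multiplying the equation by $u'$, integrating over $(0,1)$ and using the Cauchy--Schwarz inequality, we get
\[
W(p^-)+o(\vep)=(N-1)\vep^2\int_0^1\frac{(u')^2}{r}\,dr\ge\frac{(N-1)\vep}{2K(R_*+\vep K)} .
\]
Together these estimates give
\[
\frac{N-1}{4KR_*}+\frac{|M|}{D_0}\le c\,(K+1).
\]
Thus $K\to\infty$ as $D_0\to0$ and, if $N\ge2$, also as $R_*\to0$.
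\end{remark}

\end{document}
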